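\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\A}{\mathcal A_m}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Wp}{\mathbf W_{\gamma,p}^{|\mu|}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tail}{Tail}

\title[Gradient estimates via a Lipschitz bound]{Gradient estimates for the
fractional $p$-Laplacian via a Lipschitz bound with leading constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Keywords}: fractional $p$-Laplacian, measure data, Wolff
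potential, Ishii--Lions method.}
\thanks{{\bf MSC 2020}: Primary 35R09, 35B65. Secondary 31C45, 35D40.}

\begin{document}

\begin{abstract}
Let $p>2$ and $sp>p-1$. Li and Zhang proved that solutions obtained as
limits of approximations to the fractional $p$-Laplace equation with
measure data have a weak gradient bounded by a Wolff potential, and that
for $sp>n$ they are differentiable wherever this potential is finite. We
give a short proof of both theorems which uses no $C^{1,\alpha}$ theory,
no linearized equation and no Schauder estimate. It rests on one
inequality, proved by doubling of variables: if a fractional $p$-harmonic
function is $\eps$-close in $L^{p-1}$ to an $L$-Lipschitz function, then
its interior Lipschitz constant is at most $L+C\eps$. Because $L$ is not
multiplied by a constant, the errors made at successive scales add up to
the potential.
\end{abstract}
\maketitle

\section{Introduction}

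Fix a bounded open set $\Omega\subset\R^n$ and a finite signed Radon
measure $\mu$ on $\Omega$. This paper concerns the gradient of solutions to
\begin{equation}\label{eq:main}
(-\Delta_p)^su=\mu\quad\text{in }\Omega,\qquad
u=0\quad\text{in }\R^n\setminus\Omega,
\end{equation}
where, with $J(t)=|t|^{p-2}t$,
\[
(-\Delta_p)^su(x)=2\,\mathrm{P.V.}\int_{\R^n}
\frac{J(u(x)-u(y))}{|x-y|^{n+sp}}\dd y .
\]
By a solution we mean a SOLA, that is, a solution obtained as a limit of
approximations \cite{KMS}; see Definition~\ref{def:sola}. Our standing
hypotheses are
\begin{equation}\label{eq:range}
n\ge2,\qquad p>2,\qquad 0<s<1,\qquad sp>p-1 .
\end{equation}
Put $m=p-1$, $\beta=sp-m\in(0,1)$ and $\gamma=\beta/p$. The relevant Wolff
potential is
\[
\Wp(x_0,R)=\int_0^RD_\mu(x_0,t)\frac{\dd t}t,\qquad
D_\mu(x_0,t)=\Bigl(\frac{|\mu|(B_t(x_0))}{t^{n-\beta}}\Bigr)^{1/m}.
\]

\subsection{Background and the main difficulty}

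For local equations of $p$-Laplace type, Kilpel\"ainen and Mal\'y
\cite{KM94} bounded solutions by Wolff potentials. Potential bounds for
the gradient are due to Mingione \cite{Min}, Duzaar and Mingione
\cite{DM}, and Kuusi and Mingione \cite{KM13}. The nonlocal theory begins
with the estimates of Kuusi, Mingione and Sire \cite{KMS} for the solution
itself. Gradient bounds were then found for linear equations by Kuusi,
Nowak and Sire \cite{KNS}, and for nonlinearities of linear growth by
Diening, Kim, Lee and Nowak \cite{DKLN}. The case of the fractional
$p$-Laplacian was posed as a problem in \cite{DKLN,DN}, and Li and Zhang
\cite{LZ} solved it in the range \eqref{eq:range}.

To prove such a bound one compares $u$ with a homogeneous solution at each
scale and sums the errors. A Lipschitz estimate of the usual kind, like
that of Biswas and Topp \cite{BT}, loses a constant factor at every scale
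and cannot be summed. The customary remedy is a decay estimate for the
distance to affine functions. In \cite{LZ} this decay has to be uniform in
the slope, and it accounts for most of the work. For bounded slopes it
comes from the $C^{1,\alpha}$ theorem of Giovagnoli, Jesus and Silvestre
\cite{GJS}. For large slopes the equation is linearized, its kernel is
extended to the whole space, and the Schauder theory of Fern\'andez-Real
and Ros-Oton \cite{FR} is applied.

We show that the constant factor need not be lost. If $(-\Delta_p)^sv=0$
in $B_2$ and $g$ is any Lipschitz function, then
\begin{equation}\label{eq:sharp}
\Lip(v;B_{1/2})\le\Lip(g)
+C\Bigl(\int_{\R^n}\frac{|v-g|^m}{(1+|y|)^{n+sp}}\dd y\Bigr)^{1/m}.
\end{equation}
This makes affine decay unnecessary. The only regularity results we quote
for the equation are that weak solutions are continuous \cite{DKP} and
that they are viscosity solutions \cite{KKL}.

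\subsection{Main results}

With $(u)_B=\fint_Bu$, set
\begin{gather*}
\Tail(f;x_0,R)=\Bigl(R^{sp}\int_{\R^n\setminus B_R(x_0)}
\frac{|f(y)|^m}{|y-x_0|^{n+sp}}\dd y\Bigr)^{1/m},\\
\A(u;x_0,R)=\frac1R\Bigl(\fint_{B_R(x_0)}|u-(u)_{B_R(x_0)}|^m\Bigr)^{1/m}
+\frac1R\Tail\bigl(u-(u)_{B_R(x_0)};x_0,R\bigr).
\end{gather*}
The following statements are Theorems 1.1 and 1.2 of \cite{LZ}. Only the
proofs are new.

\begin{theorem}[Potential bound for the weak gradient]\label{thm:one}
Under \eqref{eq:range}, every SOLA $u$ of \eqref{eq:main} lies in
$W^{1,p-1}_{\mathrm{loc}}(\Omega)$. If $x_0$ is a Lebesgue point of
$\nabla u$ and $B_{2R}(x_0)\Subset\Omega$, then
\begin{equation}\label{eq:bound}
|\nabla u(x_0)|\le C\bigl[\A(u;x_0,2R)+\Wp(x_0,2R)\bigr],
\qquad C=C(n,p,s).
\end{equation}
\end{theorem}

\begin{theorem}[Differentiability when $sp>n$]\label{thm:two}
If moreover $sp>n$, then $u$ has a unique continuous representative in
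$\Omega$. It is Fr\'echet differentiable at each $x_0$ such that
$B_{2R}(x_0)\Subset\Omega$ and $\Wp(x_0,2R)<\infty$. The classical
gradient at $x_0$ satisfies \eqref{eq:bound}, and it equals the Lebesgue
value of the weak gradient if $x_0$ is a Lebesgue point of the latter.
\end{theorem}

\subsection{Outline of the proof}

Suppose that $u$ is $L_i$-Lipschitz up to an error $\eps_i$ at the scale
$\theta^ir$, and let $I_i$ be the contribution of this scale to the
potential. Inequality \eqref{eq:sharp}, applied to a harmonic replacement,
allows us to take
\[
L_{i+1}=L_i+C(\eps_i+I_i),\qquad \eps_{i+1}=\tfrac12\eps_i+CI_i .
\]
Summation gives Theorem~\ref{thm:one}. The same recurrence, applied to the
blow-ups of $u$ at a point, forces them to be linear and to coincide. This
gives Theorem~\ref{thm:two}.

We prove \eqref{eq:sharp} by the method of Ishii and Lions \cite{IL},
which was adapted to nonlocal equations in \cite{BCCI} and to the
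fractional $p$-Laplacian in \cite{BT}. The new requirement is that the
cone $L|x-y|$ must produce no error, since $L$ may be far larger than the
last term of \eqref{eq:sharp}. Two devices achieve this. First, we couple
the increments at the two contact points by a rotation and a dilation,
chosen to cancel the first order effect of the localization. Second, we
use the concavity of the barrier by comparing two steps of length $t$ with
one step of length $2t$, a comparison in which the cone cancels.

Several ingredients have precedents. Couplings by orthogonal maps are
familiar in this method; see \cite{AMP}. Our two-step comparison is close
to an argument of Xiao \cite{Xiao}, who adds the inequalities for an
increment and its reflection when $sp=p-1$. Using a weight that blows up
at the boundary to pass from integral to pointwise bounds follows
Caffarelli and Silvestre \cite{CS}. The study of blow-ups through their
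Lipschitz constants is modelled on that of Crandall and Evans \cite{CE}
for infinity harmonic functions. The comparison argument in
Lemma~\ref{lem:comparison} and the use of mollification in the proof of
Theorem~\ref{thm:one} come from \cite{LZ}; we give both in full.

Sections~\ref{sec:prelim} and~\ref{sec:comparison} contain the definitions
and the comparison estimate. Section~\ref{sec:lip} proves
\eqref{eq:sharp}, and Sections~\ref{sec:weak} and~\ref{sec:classical}
deduce the two theorems.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ depend only on $n,p,s$ unless we say otherwise. We write
\[
\dd\nu(z)=|z|^{-n-sp}\dd z,\qquad \ell_a(x)=a\cdot x,\qquad
\delta f=f(x)-f(y).
\]
For real numbers $A\ge B$ we have the elementary inequalities
\begin{equation}\label{eq:J}
c\max\{|A|,|B|\}^{p-2}(A-B)\le J(A)-J(B)\le m\max\{|A|,|B|\}^{p-2}(A-B).
\end{equation}
In particular $J(A)-J(B)\ge c(A-B)^m$.

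\subsection{Weighted norms}

The local term and the tail can be merged into the norm
\[
\|f\|_{x_0,r}=\Bigl(r^\beta\int_{\R^n}
\frac{|f(y)|^m}{(r+|y-x_0|)^{n+sp}}\dd y\Bigr)^{1/m},
\qquad \|f\|=\|f\|_{0,1}.
\]
It scales like a gradient: $\|f\|_{x_0,r}=\|f(x_0+r\,\cdot)/r\|$. Linear
functions have finite norm because $\beta>0$. Two such norms are
comparable if their radii are comparable and their centres lie within a
bounded multiple of the radius. For $0<\rho\le r$, comparing the weights
gives
\begin{equation}\label{eq:scales}
\begin{aligned}
\|f\|_{x_0,\rho}&\le(r/\rho)^{1+n/m}\|f\|_{x_0,r},\\
\|f\|_{x_0,\rho}&\le C(\rho/r)^{\beta/m}\|f\|_{x_0,r}
\qquad\text{if }f=0\text{ in }B_{r/16}(x_0).
\end{aligned}
\end{equation}
Since $|(f)_{B_r(x_0)}-b|\le Cr\|f-b\|_{x_0,r}$ for $b\in\R$, we also have
\begin{equation}\label{eq:A}
c\,\A(f;x_0,r)\le\inf_{b\in\R}\|f-b\|_{x_0,r}\le C\A(f;x_0,r).
\end{equation}

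\subsection{Notions of solution}

Let
$\mathcal E(f,\varphi)=\iint J(\delta f)\,\delta\varphi\,
|x-y|^{-n-sp}\dd x\dd y$, the integral being taken over $\R^n\times\R^n$.

\begin{definition}[SOLA, \cite{KMS,LZ}]\label{def:sola}
Extend $\mu$ by zero. Let $0<h<s$ and $m\le q<\min\{nm/(n-s),p\}$. A
function $u\in W^{h,q}(\Omega)$ that vanishes outside $\Omega$ is a SOLA
of \eqref{eq:main} if $\mathcal E(u,\varphi)=\int\varphi\dd\mu$ for all
$\varphi\in C_c^\infty(\Omega)$, and there are
$\mu_j\in C_c^\infty(\R^n)$ and $u_j\in W^{s,p}(\R^n)$ such that:
\begin{enumerate}
\item $u_j=0$ outside $\Omega$, and
$\mathcal E(u_j,\varphi)=\int\varphi\mu_j\dd x$ for all
$\varphi\in C_c^\infty(\Omega)$;
\item $u_j\to u$ almost everywhere and in $L^q_{\mathrm{loc}}(\R^n)$;
\item $\mu_j\to\mu$ weakly as measures in $\Omega$, and
$\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$ for every ball $B$.
\end{enumerate}
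\end{definition}

As $\Omega$ is bounded, $u_j\to u$ in $L^m(\R^n)$. From now on $u$ denotes
a SOLA of \eqref{eq:main}.

We call $v$ \emph{$(s,p)$-harmonic} in an open set $G$ if
$v\in W^{s,p}_{\mathrm{loc}}(G)\cap C(G)$, $\|v\|<\infty$, and
$\mathcal E(v,\varphi)=0$ for all $\varphi\in C_c^\infty(G)$. A function
in $W^{s,p}(\R^n)$ that satisfies this identity has a representative
continuous in $G$ \cite[Theorem~1.2]{DKP}. We use the viscosity property
in the following form.

\begin{lemma}[\cite{KKL}]\label{lem:visc}
Let $v$ be $(s,p)$-harmonic near $x$, and let $\phi$ be $C^2$ near $x$. If
$v-\phi$ has a local maximum at $x$, then
\[
\liminf_{\rho\to0}\int_{|z|>\rho}J\bigl(v(x+z)-v(x)\bigr)\dd\nu(z)\ge0 .
\]
At a local minimum, the upper limit of these integrals is at most $0$.
\end{lemma}

Indeed, at a local maximum, \cite[Theorem~1.2]{KKL} says that for small
$\rho$ the integral is nonnegative once we add
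$\mathrm{P.V.}\int_{|z|<\rho}J(\phi(x+z)-\phi(x))\dd\nu$. The added term
tends to zero by \cite[Lemma~3.6]{KKL}. For a minimum, consider $-v$.

\subsection{Almost Lipschitz functions}

Call $(x,y)$ an \emph{$(x_0,r)$-pair} if $2|x-y|\le r+|y-x_0|$. Working
only with such pairs will spare us from gluing Lipschitz functions
together.

\begin{definition}\label{def:L}
Let $a\in\R^n$, $L\ge2|a|$ and $\eps>0$. A function $f$ with
$\|f\|<\infty$ belongs to $\Lc_{x_0,r}(a,L,\eps)$ if there is a measurable
$w:\R^n\to[0,\infty]$ with $\|w\|_{x_0,r}\le\eps$ such that
\begin{equation}\label{eq:L}
|f(x)-f(y)-a\cdot(x-y)|\le L|x-y|+w(x)+w(y)
\quad\text{for all $(x_0,r)$-pairs.}
\end{equation}
\end{definition}

The vector $a$ is needed only at the very end of the proof of
Theorem~\ref{thm:two}. For Theorem~\ref{thm:one} the reader may take
$a=0$ throughout.

\begin{lemma}\label{lem:class}
Let $f\in\Lc_{x_0,r}(a,L,\eps)$.
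\begin{enumerate}
\item[(i)] If $\|f-g\|_{x_0,r}\le\eps'$, then
$g\in\Lc_{x_0,r}(a,L,\eps+\eps')$.
\item[(ii)] There is $b\in\R$ with $\|f-b\|_{x_0,r}\le C(L+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $w$ by $w+|f-g|$. For (ii), rescale to $x_0=0$, $r=1$.
Choose $y_0\in B_{1/4}$ with $w(y_0)\le C\eps$ and subtract $b=f(y_0)$
from $f$. Any two points of $B_{1/4}$ form a $(0,1)$-pair, so
$\|f\|_{L^m(B_{1/4})}\le C(L+\eps)$. Also $(y/2,y)$ is always a
$(0,1)$-pair, so
\[
|f(y)|\le|f(y/2)|+L|y|+w(y/2)+w(y).
\]
Take norms in $L^m(\R^n\setminus B_{1/4},\nu)$, and let $X<\infty$ be the
norm of $f$ in this space. A change of variables in the first term on the
right gives $X\le2^{-sp/m}X+C(L+\eps)$. Hence $X\le C(L+\eps)$.
\end{proof}

\section{Comparison with harmonic replacements}\label{sec:comparison}

Set $I(x_0,r)=\int_{2r}^{4r}D_\mu(x_0,t)\dd t/t$.

\begin{lemma}\label{lem:comparison}
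If $B_{4r}(x_0)\Subset\Omega$ and $\eta>0$, there is a function $v$,
$(s,p)$-harmonic in $B_{2r}(x_0)$, with
$\|u-v\|_{x_0,r}\le CI(x_0,r)+\eta$.
\end{lemma}

\begin{proof}
Let $B=B_{2r}(x_0)$, and let $v_j$ minimize the $W^{s,p}(\R^n)$ seminorm
in $u_j+W_0^{s,p}(B)$. Then $v_j$ is $(s,p)$-harmonic in $B$. Put
$f=u_j-v_j$. For $\lambda>0$, test both equations with
$\varphi=\max\{-1,\min\{f/\lambda,1\}\}\in W^{s,p}_0(B)$ to get
\[
\iint\frac{[J(\delta u_j)-J(\delta v_j)]\,\delta\varphi}{|x-y|^{n+sp}}
\dd x\dd y\le|\mu_j|(B).
\]
The integrand is nonnegative. For $x\in B$ and
$y\in B_{4r}(x_0)\setminus B$ it is at least
$cr^{-n-sp}|f(x)|^m|\varphi(x)|$, by \eqref{eq:J}. Letting $\lambda\to0$
we find $\int_B|f|^m\le Cr^{sp}|\mu_j|(B)$. Since $f=0$ outside $B$,
\[
\limsup_{j\to\infty}\|u_j-v_j\|_{x_0,r}^m
\le Cr^{\beta-n}|\mu|(\overline B)\le CD_\mu(x_0,t)^m
\qquad(2r<t<4r).
\]
As $\|u-u_j\|_{x_0,r}\to0$, we may take $v=v_j$ with $j$ large.
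\end{proof}

\section{The homogeneous Lipschitz estimate}\label{sec:lip}

The next proposition contains \eqref{eq:sharp}: take $a=0$ and $w=|v-g|$.

\begin{proposition}\label{prop:lip}
If $v\in\Lc_{x_0,r}(a,L,\eps)$ is $(s,p)$-harmonic in $B_{2r}(x_0)$, then
\[
\Lip\bigl(v-\ell_a;B_{r/2}(x_0)\bigr)\le L+C\eps .
\]
\end{proposition}

\begin{proof}
Rescale to $x_0=0$, $r=1$, and let $w$ be as in \eqref{eq:L}. By
Lemma~\ref{lem:class}(ii) we may assume $\|v\|\le C(L+\eps)$. We shall fix
a small $\tau\in(0,1)$ and then a large $C_*\ge1$, both depending only on
$n,p,s$. The constants $c,C$ in this proof do not depend on them.

\smallskip\noindent\textbf{Step 1: the maximum point.}
Set
\[
M=C_*\eps,\qquad k=(n+1)p+\frac1{1-\beta},\qquad N=(n+1)k,\qquad
\omega(t)=4t-t^{1+\beta}.
\]
On $(0,1]$ we have $3t\le\omega\le4t$, $2\le\omega'\le4$ and
$|\omega''|\le2/t$. Let $\psi(y,h)=1-|y|^2-8|h|$, and on $\{\psi>0\}$
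define
\[
\Phi(y,h)=a\cdot h+L|h|+M\omega(|h|)\,\psi(y,h)^{-N}.
\]
We claim that $v(y+h)-v(y)\le\Phi(y,h)$ on $\{\psi>0\}$. Since
$\psi\ge1/2$ for $|y|\le1/2$ and $|h|\le1/32$, the claim gives
$\Lip(v-\ell_a;B_{1/2})\le L+2^{N+2}M$, as required.

Suppose the claim fails. The function $v$ is uniformly continuous on
$B_{9/8}$. Moreover $\Phi\ge0$, and $\Phi\to\infty$ as $\psi\to0$ with
$|h|$ bounded below. So $v(y+h)-v(y)-\Phi(y,h)$ attains a positive maximum
at some $(\bar y,\bar h)$ with $\bar h\ne0$. Write
$\bar x=\bar y+\bar h$, $\Gamma=v(\bar x)-v(\bar y)$ and
$\bar\Phi=\Phi(\bar y,\bar h)$. Then
\begin{equation}\label{eq:max}
\Gamma>\bar\Phi,\qquad
v(y+h)-v(y)-\Gamma\le\Phi(y,h)-\bar\Phi\quad\text{on }\{\psi>0\}.
\end{equation}
We use the notation
\[
t=|\bar h|,\qquad d=\psi(\bar y,\bar h),\qquad
\sigma=M\omega(t)d^{-N},\qquad
\Lambda=L+\frac\sigma t+\frac\sigma d .
\]
Note that $t<1/8$, $d<1$ and $\sigma/t\ge3Md^{-N}$. In particular
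$\|v\|\le C\Lambda$.

\smallskip\noindent\textbf{Step 2: the coupling.}
At $(\bar y,\bar h)$ the gradients of $\Phi$ in $h$ and in $y$ are
\[
q=a+\Bigl(L+M\omega'(t)d^{-N}+\frac{8N\sigma}d\Bigr)\frac{\bar h}t,
\qquad b=\frac{2N\sigma}d\,\bar y .
\]
Since $|a|\le L/2$, we have $|q|\ge\max\{\Lambda/2,4|b|\}$. Identify a
plane containing $q$ and $b$ with $\mathbb C$. Let $T$ be the matrix whose
transpose acts as multiplication by $1-b/q$ on this plane, and by
$|1-b/q|$ on its orthogonal complement. Then $T$ is a positive multiple of
a rotation, and $\kappa:=|T-\mathrm{Id}|=|b|/|q|$. Hence
\begin{equation}\label{eq:T}
b\cdot z+q\cdot(Tz-z)=0\quad(z\in\R^n),\qquad
\kappa\le\frac14,\qquad \kappa d\le\frac{C\sigma}\Lambda\le Ct .
\end{equation}
Define
\[
P(z)=v(\bar x+Tz)-v(\bar x),\qquad Q(z)=v(\bar y+z)-v(\bar y),\qquad
F=J(Q)-J(P).
\]
By \eqref{eq:max}, smooth functions touch $v$ from above at $\bar x$ and
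from below at $\bar y$. The map $T$ sends balls centred at the origin to
such balls, and it changes $\nu$ only by a constant factor. So
Lemma~\ref{lem:visc} gives
\begin{equation}\label{eq:F}
\limsup_{\rho\to0}\int_{|z|>\rho}F\dd\nu\le0 .
\end{equation}
We shall contradict this by estimating the positive and negative parts
$F_+$ and $F_-$.

\smallskip\noindent\textbf{Step 3: bounds on the increments.}
There is $c_0=c_0(n,p,s)>0$ such that
\begin{equation}\label{eq:near}
P(z)\le C\Lambda|z|,\qquad -Q(z)\le C\Lambda|z|,\qquad
(P-Q)(z)\le C\sigma\frac{|z|^2}{d^2}\qquad\text{for }|z|\le c_0d .
\end{equation}
Indeed, by \eqref{eq:max} the three left-hand sides are at most the values
of $\Phi-\bar\Phi$ at
\[
(\bar y,\bar h+Tz),\qquad(\bar y+z,\bar h-z),\qquad
(\bar y+z,\bar h+Tz-z),
\]
respectively. On $\{|y-\bar y|+|h-\bar h|\le d/20\}$ we have
$d/2\le\psi\le2d$, so the Lipschitz constant of $\Phi$ there is at most
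$C(L+Md^{-N}+M(t+d)d^{-N-1})\le C\Lambda$. This proves the first two
bounds.

For the third, evaluate $\Phi$, $\psi$ and $|h|$ along the path
$(\bar y+\lambda z,\bar h+\lambda(Tz-z))$, $0\le\lambda\le1$. Denote
derivatives in $\lambda$ by primes, and put $\zeta=|z|/d$. By
\eqref{eq:T}, $\Phi'=0$ at $\lambda=0$, and $t/2\le|h|\le2t$ along the
path if $c_0$ is small. Thus
\[
\bigl||h|'\bigr|\le\kappa d\,\zeta,\qquad
\bigl||h|''\bigr|\le\frac{2(\kappa d\,\zeta)^2}t\le C\kappa d\,\zeta^2 .
\]
Now $\kappa d\le C\min\{t,d\}$ and $L\kappa d\le C\sigma$. So for $j=1,2$
the $j$-th derivatives of $L|h|$, $\omega(|h|)$ and $\psi$ are bounded by
$C\sigma\zeta^j$, $Ct\zeta^j$ and $Cd\zeta^j$, respectively. The product
rule gives $|\Phi''|\le C\sigma\zeta^2$, which proves the third bound.

For every $z$, the points $\bar x+Tz$ and $\bar y+z$ form a $(0,1)$-pair,
since their distance is at most $t+|z|/4\le(1+|\bar y+z|)/2$. We apply
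\eqref{eq:L} to them and use $\Gamma>\bar\Phi=a\cdot\bar h+Lt+\sigma$ and
$L\kappa\le C\sigma/d$. With $W(z)=w(\bar x+Tz)+w(\bar y+z)$ this gives
\begin{equation}\label{eq:far}
(P-Q)(z)\le-\sigma+C\sigma\frac{|z|}d+W(z)\quad(z\in\R^n),
\qquad\|W\|\le C\eps .
\end{equation}

\smallskip\noindent\textbf{Step 4: the negative part of $F$.}
By \eqref{eq:J}, $F_-\le m(P_++Q_-)^{p-2}(P-Q)_+$. So \eqref{eq:near}
gives
\[
\int_{|z|\le c_0d}F_-\dd\nu
\le C\Lambda^{p-2}\frac\sigma{d^2}\int_{|z|\le c_0d}|z|^p\dd\nu
\le C\Lambda^{p-2}\sigma d^{-1-\beta}.
\]
Averaging the first two bounds of \eqref{eq:near} over $B_{c_0d}$ and
using $\|v\|\le C\Lambda$, we see that $-v(\bar x)$ and $v(\bar y)$ are at
most $Cd^{-n}\Lambda$. Hence $\|P_++Q_-\|\le Cd^{-n}\Lambda$. H\"older's
inequality and \eqref{eq:far} now give
\[
\int_{|z|>c_0d}F_-\dd\nu
\le Cd^{-n-sp}\|P_++Q_-\|^{p-2}\|(P-Q)_+\|
\le Cd^{-n-sp}(d^{-n}\Lambda)^{p-2}\Bigl(\frac\sigma d+\eps\Bigr).
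\]
By the choice of $k$,
\begin{equation}\label{eq:loss}
\int F_-\dd\nu\le C\Lambda^{p-2}d^{-k}(\sigma+\eps).
\end{equation}

\smallskip\noindent\textbf{Step 5: the positive part of $F$.}
Let $\varrho=\min\{t,\tau d^k\}$. We first observe that
\begin{equation}\label{eq:drop}
\Phi(y,h)\le\bar\Phi-\frac{\Lambda\varrho}{10}\qquad\text{if}\quad
|y-\bar y|\le\frac{3\varrho}5,\quad|h-\bar h|\le\frac{3\varrho}5,\quad
|h|\le t-\frac{2\varrho}5 .
\end{equation}
Indeed, $a\cdot h+L|h|$ decreases by at least $L\varrho/10$. Also
$\omega(|h|)\le(1-\frac\varrho{5t})\omega(t)$, and
$\psi(y,h)\ge d+\varrho$ gives
$\psi(y,h)^{-N}\le(1-\frac\varrho{2d})d^{-N}$. So the last term of $\Phi$
decreases by at least $\frac\varrho{10}(\sigma/t+\sigma/d)$.

Let $Z$ be the ball with centre $\varrho\bar h/(2t)$ and radius
$\varrho/10$. By \eqref{eq:max} and \eqref{eq:drop} at
$(\bar y+z,\bar h-z)$, we have $Q\ge\Lambda\varrho/10$ on $Z$. We claim
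that there is a set $E\subset\overline B_\varrho$ with
$|E|\ge c\varrho^n$ on which
\begin{equation}\label{eq:E}
Q-P\ge c\sigma\varrho^\beta,\qquad\max\{|P|,|Q|\}\ge\Lambda\varrho/10 .
\end{equation}

\emph{Case $t>\tau d^k$.} Here $\varrho=\tau d^k$, so
$\sigma\varrho^n\ge3Md^{-N}\varrho^{n+1}=3C_*\tau^{n+1}\eps$. If $C_*$ is
large in terms of $\tau$, it follows that
$\fint_ZW\le C\eps\varrho^{-n}\le\sigma/8$. Then $W\le\sigma/4$ on at
least half of $Z$. On that half, \eqref{eq:far} gives $Q-P\ge\sigma/2$,
provided $\tau$ is small.

\emph{Case $t\le\tau d^k$.} Here $\varrho=t$. To each $z\in Z$ associate
$z'=T^{-1}(z-\bar h)$, so that $\bar x+Tz'=\bar y+z$ and $|z'|\le t$. By
\eqref{eq:max} and \eqref{eq:drop} at $(\bar y,z)$, we have
$P(z')\le-\Lambda t/10$. Put $h'=2\bar h+(T-\mathrm{Id})(z+z')$, so that
$\bar y+z'+h'=\bar x+Tz$. In the following sum the value of $v$ at the
middle point $\bar y+z$ cancels, and \eqref{eq:max} gives
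\[
(Q-P)(z)+(Q-P)(z')=2\Gamma-\bigl[v(\bar x+Tz)-v(\bar y+z')\bigr]
\ge2\bar\Phi-\Phi(\bar y+z',h').
\]
Here $|h'-2\bar h|\le2\kappa t$, and $\psi(\bar y+z',h')\ge d-Ct\ge d/2$
for small $\tau$. Using \eqref{eq:T} once more,
\[
\Phi(\bar y+z',h')\le2a\cdot\bar h+2Lt+M\omega(2t)d^{-N}+C\sigma t/d .
\]
Since $2\omega(t)-\omega(2t)=(2^{1+\beta}-2)t^{1+\beta}$ and
$t^{1-\beta}\le\tau^{1-\beta}d$, we obtain for small $\tau$
\[
(Q-P)(z)+(Q-P)(z')\ge c\sigma t^\beta-C\sigma t/d
\ge\tfrac c2\,\sigma t^\beta .
\]
Thus for every $z\in Z$, \eqref{eq:E} holds at $z$ or at $z'$. The map
$z\mapsto z'$ changes volumes by a bounded factor, so the claim follows.

By \eqref{eq:J} and \eqref{eq:E},
\begin{equation}\label{eq:gain}
\int F_+\dd\nu\ge c(\Lambda\varrho)^{p-2}\sigma\varrho^{\beta-sp}
=c\Lambda^{p-2}\frac\sigma\varrho .
\end{equation}

\smallskip\noindent\textbf{Step 6: conclusion.}
As $F_-$ is integrable, \eqref{eq:F} implies
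$\int F_+\dd\nu\le\int F_-\dd\nu$. We insert \eqref{eq:loss} and
\eqref{eq:gain}, and use $\varrho\le\tau d^k$ and
$\sigma/\varrho\ge\sigma/t\ge3C_*\eps d^{-k}$. The result is
\[
\frac\sigma\varrho\le Cd^{-k}(\sigma+\eps)
\le C\Bigl(\tau+\frac1{C_*}\Bigr)\frac\sigma\varrho .
\]
This is impossible if $\tau$ is small and $C_*$ is large.
\end{proof}

\section{Weak gradients and the potential estimate}\label{sec:weak}

\subsection{The recurrence}

\begin{lemma}\label{lem:step}
There is $\theta=\theta(n,p,s)\in(0,1/8]$ with the following property. If
$B_{4r}(x_0)\Subset\Omega$, $u\in\Lc_{x_0,r}(a,L,\eps)$ and $I=I(x_0,r)$,
then
\[
u\in\Lc_{x_0,\theta r}\bigl(a,\ L+C(\eps+I),\ \tfrac12\eps+CI\bigr).
\]
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{lem:comparison} with $\eta\le\eps$, and rescale
to $x_0=0$, $r=1$. By Lemma~\ref{lem:class}(i) and
Proposition~\ref{prop:lip},
\[
\Lip(v-\ell_a;B_{1/2})\le L':=L+C(\eps+I).
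\]
Let $w$ be the function in \eqref{eq:L} for $u$, and put
$w'=|u-v|+w\mathbf 1_{\R^n\setminus B_{1/16}}$. Consider a
$(0,\theta)$-pair $(x,y)$. If $|y|<1/4$, both points lie in $B_{1/2}$, and
we use the Lipschitz bound for $v$. Otherwise both lie outside $B_{1/16}$,
and we use the hypothesis on $u$. In either case $u$ satisfies
\eqref{eq:L} with $L'$ and $w'$. By \eqref{eq:scales},
\[
\|w'\|_{0,\theta}\le\theta^{-1-n/m}(CI+\eta)+C\theta^{\beta/m}\eps .
\]
Choose $\theta$ with $C\theta^{\beta/m}\le1/4$, and then
$\eta=\theta^{1+n/m}\eps/4$.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $B_{4r}(x_0)\Subset\Omega$ and $u\in\Lc_{x_0,r}(a,L,\eps)$. For
$0<\rho\le r$ put $H(\rho)=\eps+\int_\rho^{4r}D_\mu(x_0,t)\dd t/t$. Then
\[
u\in\Lc_{x_0,\rho}\bigl(a,\ L+CH(\rho),\ \eps(\rho)\bigr)
\qquad\text{with}\quad\eps(\rho)\le CH(\rho).
\]
If $\Wp(x_0,4r)<\infty$, we may take $\eps(\rho)\to0$ as $\rho\to0$.
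\end{lemma}

\begin{proof}
Let $r_i=\theta^ir$ and $I_i=I(x_0,r_i)$. Lemma~\ref{lem:step} gives
$u\in\Lc_{x_0,r_i}(a,L_i,\eps_i)$, where $L_0=L$, $\eps_0=\eps$ and
\[
L_{i+1}=L_i+C(\eps_i+I_i),\qquad\eps_{i+1}=\tfrac12\eps_i+CI_i .
\]
The intervals $(2r_i,4r_i)$ are disjoint, so
$\sum_{i\le j}\eps_i\le2\eps+C\sum_{i<j}I_i\le CH(r_j)$, and therefore
$L_j\le L+CH(r_j)$. If the potential is finite, then $\sum\eps_i<\infty$,
so $\eps_j\to0$. For $r_{j+1}<\rho\le r_j$, every $(x_0,\rho)$-pair is an
$(x_0,r_j)$-pair, and by \eqref{eq:scales} we may take
$\eps(\rho)=\theta^{-1-n/m}\eps_j$.
\end{proof}

\subsection{The estimate at Lebesgue points}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $B_{2R}(x)\Subset\Omega$. Taking $w=|u-(u)_{B_{2R}(x)}|$ shows that
$u\in\Lc_{x,R/2}(0,0,\eps)$ for every $\eps>C\A(u;x,2R)$. Thus
Lemmas~\ref{lem:iterate} and~\ref{lem:class}(ii), with \eqref{eq:A}, give
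\begin{equation}\label{eq:osc}
\A(u;x,\rho)\le C\Bigl[\A(u;x,2R)
+\int_\rho^{2R}D_\mu(x,t)\frac{\dd t}t\Bigr]\qquad(0<\rho\le R/2).
\end{equation}
Let $\chi_\rho$ be a standard mollifier supported in $B_\rho$. Since
$\nabla\chi_\rho$ has integral zero,
\begin{equation}\label{eq:moll}
|\nabla(u*\chi_\rho)(x)|\le C\A(u;x,\rho)
\le C\bigl[\A(u;x,2R)+\Wp(x,2R)\bigr].
\end{equation}
Fix an open set $G\Subset\Omega$ and $R>0$ such that
$B_{2R}(x)\Subset\Omega$ for all $x\in G$. The right-hand side of
\eqref{eq:moll} lies in $L^m(G)$. Indeed,
$\A(u;x,2R)\le CR^{-1-n/m}\|u\|_{L^m(\R^n)}$. Moreover, Fubini's theorem
gives $\|D_\mu(\cdot,t)\|_{L^m(G)}\le Ct^{\beta/m}|\mu|(\Omega)^{1/m}$,
which is integrable against $\mathrm dt/t$ on $(0,2R)$, so Minkowski's
inequality applies to the potential.

Thus $\nabla(u*\chi_\rho)$ is bounded in $L^m(G)$, and $m>1$ gives
$u\in W^{1,m}(G)$. At a Lebesgue point $x_0$ of $\nabla u$ we have
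$\nabla(u*\chi_\rho)(x_0)\to\nabla u(x_0)$, so \eqref{eq:moll} yields
\eqref{eq:bound}.
\end{proof}

\section{Classical differentiability when
\texorpdfstring{$sp>n$}{sp>n}}\label{sec:classical}

In this section $sp>n$, and $\alpha=(sp-n)/m=1-(n-\beta)/m\in(0,1)$.

\subsection{Continuity and blow-ups}

For $t\le2R$ we have $D_\mu(x,t)\le(2R/t)^{1-\alpha}D_\mu(x,2R)$. So
\eqref{eq:osc} implies
\[
\fint_{B_\rho(x)}|u-(u)_{B_\rho(x)}|
\le C\rho^\alpha R^{1-\alpha}\bigl[\A(u;x,2R)+D_\mu(x,2R)\bigr]
\qquad(0<\rho\le R/2).
\]
By Campanato's criterion, $u$ has a continuous representative, necessarily
unique, and
\begin{equation}\label{eq:holder}
[u]_{C^{0,\alpha}(B_R(x))}
\le CR^{1-\alpha}\bigl[\A(u;x,R)+D_\mu(x,3R)\bigr]
\qquad\text{if }B_{3R}(x)\Subset\Omega .
\end{equation}

Fix $x_0$ and $R$ as in Theorem~\ref{thm:two}, and put
$U_r(x)=[u(x_0+rx)-u(x_0)]/r$. As $\rho\to0$, both $D_\mu(x_0,\rho)$ and
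$\Wp(x_0,\rho)$ tend to zero, and $\A(u;x_0,\rho)$ stays bounded by
\eqref{eq:osc}. Together with \eqref{eq:holder} and $U_r(0)=0$, this
provides $K,r_*>0$, depending on $u$ and $x_0$, such that
\[
[U_r]_{C^{0,\alpha}(B_A)}\le KA^{1-\alpha},\qquad
\int_{|y|>A}|U_r|^m\dd\nu\le KA^{-\beta}\qquad\text{whenever }Ar\le r_* .
\]
Hence every sequence $r_j\to0$ has a subsequence along which $U_{r_j}$
converges, locally uniformly and in the norm $\|\cdot\|$. We call the
limits \emph{blow-ups}. They are continuous and vanish at the origin.

\begin{lemma}\label{lem:cross}
Let $U$ and $V$ be blow-ups. If $V\in\Lc_{0,1}(a,L,\eps)$, then
$\Lip(U-\ell_a;\R^n)\le L+C\eps$. Moreover, every blow-up is Lipschitz and
$(s,p)$-harmonic in $\R^n$.
\end{lemma}

\begin{proof}
Choose $r$ small with $\|U_r-V\|\le\eps$ and $\Wp(x_0,4r)\le\eps$. Then
$u\in\Lc_{x_0,r}(a,L,2\eps)$, and Lemma~\ref{lem:iterate} gives
$U_\rho\in\Lc_{0,1}(a,L+C\eps,\eps(\rho))$ with $\eps(\rho)\to0$. Let
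$U_{r_j}\to U$. Along a subsequence, the corresponding functions $w$ tend
to zero almost everywhere. So
\[
|U(x)-U(y)-a\cdot(x-y)|\le(L+C\eps)|x-y|
\]
for almost all $x,y$ with $|x-y|\le1/2$. Continuity and subdivision of
segments extend this to all $x,y$. Since $U\in\Lc_{0,1}(0,0,\|U\|+1)$, it
follows in particular that $U$ is Lipschitz.

Fix $A>0$. Lemma~\ref{lem:comparison} at the radii $Ar_j$ gives, after
rescaling, functions $v_j$ that are $(s,p)$-harmonic in $B_{2A}$ and
satisfy $\|v_j-U\|_{0,A}\to0$. By Proposition~\ref{prop:lip} they are
uniformly Lipschitz in $B_{A/2}$, so they converge uniformly there. Let
$\varphi\in C_c^\infty(B_{A/4})$. On $B_{A/2}\times B_{A/2}$ the integrand
of $\mathcal E(v_j,\varphi)$ is dominated by a multiple of
$|x-y|^{p-n-sp}$. The rest of the integral converges because
$\|v_j-U\|_{0,A}\to0$. Hence $\mathcal E(U,\varphi)=0$.
\end{proof}

\begin{lemma}\label{lem:linear}
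Every blow-up $U$ is linear.
\end{lemma}

\begin{proof}
We may assume $L=\Lip(U;\R^n)>0$. We first show that $U(x)-U(y)=L|x-y|$
for some $x\ne y$. Suppose not, and fix $0<\tau<1<A$. On the compact set
\[
\{(x,y):\ |y|\le A,\ \tau\le|x-y|\le(1+A)/2\}
\]
we then have $|U(x)-U(y)|\le(L-\lambda)|x-y|$ for some $\lambda\in(0,L)$.
Every other $(0,1)$-pair satisfies $\lambda|x-y|\le w(y)$, where
$w(y)=\lambda\tau+\lambda(1+|y|)\mathbf 1_{\{|y|>A\}}$. Hence
\[
U\in\Lc_{0,1}\bigl(0,\ L-\lambda,\ C\lambda(\tau+A^{-\beta/m})\bigr).
\]
Lemma~\ref{lem:cross} with $V=U$ gives
$L\le L-\lambda+C\lambda(\tau+A^{-\beta/m})$, which is false for small
$\tau$ and large $A$.

Take such $x,y$ and let $h=x-y$. The cone $U(y)+L|\cdot-y|$ touches $U$
from above at $x$, and the cone $U(x)-L|\cdot-x|$ touches it from below at
$y$. Since $U(x+z)-U(y+z)\le L|h|=U(x)-U(y)$, the continuous function
\[
z\longmapsto J\bigl(U(y+z)-U(y)\bigr)-J\bigl(U(x+z)-U(x)\bigr)
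\]
is nonnegative. By Lemma~\ref{lem:visc} it vanishes identically, that is,
$U(\cdot+h)-U\equiv L|h|$. As $U(0)=0$, for all $z\in\R^n$ and
$j\in\mathbb N$ we get
\[
L\bigl(j|h|-|z-jh|\bigr)\le U(z)\le L\bigl(|z+jh|-j|h|\bigr).
\]
Letting $j\to\infty$ gives $U(z)=Lz\cdot h/|h|$.
\end{proof}

\subsection{Uniqueness of the blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\ell_q$ and $\ell_{q'}$ be blow-ups, with $|q'|\le|q|$. Apply
Lemma~\ref{lem:cross} with $U=\ell_q$, $V=\ell_{q'}$, $a=-q/2$ and
$L=\max\{|q|,|q'+q/2|\}$, and let $\eps\to0$. We obtain
\[
\tfrac32|q|\le\max\{|q|,|q'+q/2|\}.
\]
Together with $|q'|\le|q|$, this forces $q'=q$. So there is only one
blow-up $\ell_q$, and $U_r\to\ell_q$ locally uniformly as $r\to0$. This
means that $u$ is Fr\'echet differentiable at $x_0$ with gradient $q$.

It also shows that
$\nabla(u*\chi_\rho)(x_0)=\nabla(U_\rho*\chi_1)(0)\to q$. Hence $q$
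satisfies \eqref{eq:bound}, by \eqref{eq:moll}. If $x_0$ is a Lebesgue
point of the weak gradient, the same limit is its Lebesgue value.
\end{proof}

\end{document}
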